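# Anderson localization under quasi-periodic driving that decays only logarithmically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Wang proved that Anderson localization survives a small time-quasi-periodic perturbation that decays exponentially in space. We show that decay like a negative power of $\log|j|$ suffices, and that only the spatial gradient of the driving potential needs to decay. For every Diophantine frequency we prove dynamical localization, uniformly in time and phase. Outside a deterministic set of frequencies of codimension at least one, we prove pure point spectrum with exponentially decaying eigenfunctions. With no decay at all, localization persists for doubly exponential times.

## 1. Setting and previous results

Let $h=\varepsilon\Delta+V$ on $\ell^2(\mathbb Z^d)$. Here $\Delta$ is the adjacency operator and $V=\operatorname{diag}(v_j)$, with $v_j$ i.i.d. Consider
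$$i\partial_t\psi=\big(h+B(\theta+\omega t)\big)\psi,\qquad \theta\in\mathbb T^\nu=(\mathbb R/2\pi\mathbb Z)^\nu,$$
with propagator $U_\theta(t)$. The quasi-energy operator $K=-i\omega\cdot\partial_\theta+h+B(\theta)$ on $L^2(\mathbb T^\nu;\ell^2(\mathbb Z^d))$ satisfies
$$(e^{-itK}f)(\theta+\omega t)=U_\theta(t)f(\theta).\tag{1}$$

The best previous results I know are listed below. This survey is from memory.

* **Periodic driving ($\nu=1$).** Soffer and Wang [SW] proved localization for spatially localized drives. Ducatez and Huveneers [DH] treated non-decaying drives at strong disorder.
* **Quasi-periodic driving ($\nu\ge2$).** Bourgain and Wang [BW1], the source paper, treat $B=\sum_k W_k(j)\cos\theta_k$ with $|W_k(j)|\lesssim\delta e^{-b|j|}$ and $\varepsilon,\delta$ small. They obtain pure point spectrum with probability $1-\eta$, for a disorder-dependent set of frequencies of measure $1-\eta$. They remark that sufficiently fast polynomial decay would suffice.
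* **Related nonlinear work.** Bourgain and Wang [BW2], and Liu and Wang [LW] for $d=1$ at any disorder, estimate Green's functions of similar operators. The perturbations there also decay exponentially in $j$.

To my knowledge, [BW1] is still the best localization theorem for this model when $\nu\ge2$.

## 2. New results

Write $|\cdot|$ for the sup norm and $\lg j=\log(e+|j|)$. Subscripts on operators denote restrictions. Fix $M\geq1$ and $\mu,\gamma,\tau>0$, and put
$$\mathrm{DC}=\{\omega\in\mathbb R^\nu:\ |\omega|\le M,\ \ |n\cdot\omega|\ge\gamma|n|^{-\tau}\text{ for all }n\ne0\}.$$

**Hypothesis (H).** We have $|\varepsilon|\le M$, and $v_j$ has a density bounded by $M$ and supported in $[-M,M]$. For every cube $S\subset\mathbb Z^d$ and all $j,k\in S$,
$$\mathbb E\,\Gamma_S(j,k)\le Me^{-\mu|j-k|},\qquad\text{where }\ \Gamma_S(j,k)=\sup_{|f|\le1}|f(h_S)(j,k)|.$$

This is the standard eigenfunction correlator bound for the undriven model. For a bounded, compactly supported density, it holds with suitable $M,\mu$ in two cases:

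* in any dimension, uniformly for small $|\varepsilon|$ [A, AW];
* for $d=1$ and every $\varepsilon$ [KS, AW].

**Hypothesis (B).** The operator $B(\theta)$ is nonrandom and self-adjoint, $B_{jk}=0$ for $|j-k|>1$, and
$$|\widehat B_{jk}(n)|\le\delta\,(\lg j)^{-p}e^{-\mu|n|}.$$
We allow $B$ to depend on $\omega\in\mathrm{DC}$, provided the dependence is Lipschitz in the norm $\sup_\theta\|\cdot\|$.

**Theorem 1.** Let $0<\zeta<1$. There are $p=p(d,\nu,\tau,\zeta)$ and $\delta_0=\delta_0(d,\nu,\tau,\zeta,\gamma,M,\mu)>0$ with the following property. Assume (H) and (B) with $0<\delta\le\delta_0$. Then for **every** $\omega\in\mathrm{DC}$ there is an event $\Omega_\omega$ with
$$\mathbb P(\Omega_\omega)\ge1-\exp(-\delta^{-1/p})$$
such that the following hold.

**(a)** On $\Omega_\omega$,
$$\sup_{t\in\mathbb R}\ \sup_{\theta\in\mathbb T^\nu}|U_\theta(t)(j,k)|\le e^{-|j-k|^\zeta}\qquad\text{whenever }|j-k|\ge\delta^{-1}(\lg k)^p.$$

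**(b)** There is a nonrandom set $\mathcal E$ of Hausdorff dimension at most $\nu-1$, empty if $\nu=1$, with this property. If $\omega\in\mathrm{DC}\setminus\mathcal E$, then almost surely on $\Omega_\omega$ the operator $K$ has pure point spectrum, and each eigenfunction satisfies
$$|\widehat\psi_j(n)|\le C_\psi e^{-\mu|(j,n)|/8}.$$

**(c)** In the situation of (b), for every $\theta$, every $\ell^2$ solution is almost periodic in time.

**Corollary 2 (large and growing potentials).** Assume (H). Let the drive be multiplication by real analytic functions $W_j(\theta)$ of mean zero such that, for nearest neighbours $j,k$,
$$|\widehat W_j(n)-\widehat W_k(n)|\le a(\lg j)^{-p}e^{-2\mu|n|}.$$
There is $C=C(\nu,\tau,\gamma,\mu)$ such that (a)–(c) hold whenever $C|\varepsilon|ae^{Ca}\le\delta\le\delta_0$. The eigenfunction bound now reads $\sup_\theta|\psi_j(\theta)|\le C_\psi e^{-c|j|}$.

Thus any amplitude $a$ is allowed when $\varepsilon$ is small. The potential may even grow, for example like $|j|^\alpha\sum_k\cos\theta_k$ with $0<\alpha<1$.

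**Corollary 3 (no decay).** Assume (H), and assume (B) without the factor $(\lg j)^{-p}$. Let $\omega\in\mathrm{DC}$ and let $\delta$ be small. With probability at least $1-\exp(-\delta^{-1/(2p)})$,
$$\sup_\theta\sum_{|j|\ge\delta^{-1/2}}|U_\theta(t)(j,0)|^2\le\exp(-\delta^{-\zeta/2})\qquad\text{for }|t|\le\exp\exp(\delta^{-1/(3p)}).$$

### Comparison with the source

| | [BW1] | This paper |
|---|---|---|
| Spatial decay | exponential (fast polynomial remarked) | logarithmic, needed only for the gradient |
| Time dependence | sum of cosines | any analytic function |
| Frequencies for pure point spectrum | a disorder-dependent set of measure $1-\eta$ | all of DC outside a set of dimension $\le\nu-1$ |
| Propagator bound uniform in $t,\theta$ | not obtained | every $\omega\in\mathrm{DC}$ |
| Disorder | large | large, or arbitrary if $d=1$ |
| Failure probability | no stated rate | $\exp(-\delta^{-1/p})$ |

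The theorem in §5 of [BW1] follows from (b) by taking $\tau=\nu$ and $\gamma$ small, then applying Fubini's theorem and Markov's inequality. I do not treat the wave operator, and I do not claim all-time localization for general non-decaying drives.

### Method and credit

The multiscale framework comes from [FS, vDK]. Sublinear counting of bad cubes and elimination of double resonances follow the strategy of [BG, BGS, BW1]. There are two main new steps.

1. We start the induction at a scale $L$ where the drive is only *polynomially* small in $L$, while the failure probability is *stretched-exponentially* small. Near site $j$ we can therefore start at a scale polylogarithmic in $|j|$.
2. A Bézout bound on Kato's adiabatic generator shows that time averages of spatial projections converge quickly. This turns slow transport into localization without removing any frequency. Using time averages as conserved quantities is an idea familiar from many-body localization [CKVA].

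## 3. Notation and two averaging lemmas

Set
$$D=d+\nu,\qquad m=\mu/4,\qquad s=(1-\zeta)/10,$$
$$A=\lceil4D/s\rceil,\qquad q=A(\tau+D+2),\qquad p=3A^2(q+1).$$
Constants $C,c$ depend only on the parameters on which $\delta_0$ depends. All scales below tend to infinity as $\delta\to0$, so we freely use inequalities valid at large scales.

After a Fourier transform in $\theta$, the operator $K$ acts on $\ell^2(\mathbb Z^D)$. Write sites as $x=(j_x,n_x)$ and basis vectors as $\mathbf e_x$. Then
$$K=K^0+\mathsf B,\qquad K^0=n\cdot\omega+h,\qquad \mathsf B(x,y)=\widehat B_{j_xj_y}(n_x-n_y),$$
and
$$|K(x,y)|\le Ce^{-4m|x-y|}\qquad(x\ne y).\tag{2}$$

Let $Q_L(x)\subset\mathbb Z^D$ and $S_L(j)\subset\mathbb Z^d$ be the cubes of radius $L$ with the indicated centres. We call $Q_L(j,n)$ an $L$-cube with *base* $S_L(j)$. Translation in $n$ gives
$$K_{Q_L(j,n)}\cong K_{Q_L(j,0)}+n\cdot\omega.\tag{3}$$
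Write $G_\Lambda=(K_\Lambda-E)^{-1}$, and let $P_j$ be the projection onto $\{j\}\times\mathbb Z^\nu$. We will use the submultiplicative norm
$$\|T\|_*=\sup_x\sum_y|T(x,y)|e^{2m|x-y|}.$$

**Lemma 4 (Wegner estimate).** For finite $\Lambda\subset\mathbb Z^D$,
$$\mathbb P\{\operatorname{dist}(E,\sigma(K_\Lambda))\le\eta\}\le3M|\Lambda|^2\eta.$$

*Proof.* Take a smooth nondecreasing $f:\mathbb R\to[0,1]$ with $f'\ge1/(3\eta)$ on $[E-\eta,E+\eta]$. Since $\sum_jP_j=1$,
$$\operatorname{tr}f'(K_\Lambda)=\sum_j\partial_{v_j}\operatorname{tr}f(K_\Lambda).$$
There are at most $|\Lambda|$ nonzero terms. Each is nonnegative and has Lebesgue integral in $v_j$ at most $|\Lambda|$. Take expectations and apply Markov's inequality. ∎

For Hermitian $N\times N$ matrices $H,P$, define
$$\mathcal A_T=\frac1T\int_0^Te^{itH}Pe^{-itH}dt,\qquad Y(H,P)=\sup_{0<T\le T'}T\,\|\mathcal A_T-\mathcal A_{T'}\|.$$

**Lemma 5.** We have $\displaystyle\int_{\mathbb R}Y(H+vP,P)\,dv\le16N^5$.

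*Proof.* By Rellich's theorem [K, Ch. II],
$$H(v):=H+vP=\sum_\alpha\lambda_\alpha(v)\Pi_\alpha(v).$$
Here the $\lambda_\alpha$ are distinct real analytic functions on $\mathbb R$, and the $\Pi_\alpha$ are analytic, mutually orthogonal projections with sum $1$.

Let $X=\sum_\alpha\Pi_\alpha'\Pi_\alpha$ be Kato's generator. Differentiating $\Pi_\beta\Pi_\alpha=\delta_{\alpha\beta}\Pi_\alpha$ gives $[X,\Pi_\beta]=\Pi_\beta'$. Hence
$$P=H'(v)=\sum_\alpha\lambda_\alpha'\Pi_\alpha+[X,H(v)].$$
The sum commutes with $H(v)$. The time average of the commutator over $[0,T]$ has norm at most $2\|X\|/T$. Therefore $Y(H(v),P)\le4\|X(v)\|$.

To bound $\int\|X\|$, fix $\alpha$. Put $r=\operatorname{rank}\Pi_\alpha$ and $\chi(v,z)=\det(z-H(v))$. On the curve $z=\lambda_\alpha(v)$, the spectral decomposition gives
$$(\partial_z^r\chi)\,\Pi_\alpha=r\,\partial_z^{r-1}\operatorname{adj}(z-H(v)),$$
and $\partial_z^r\chi$ does not vanish identically there.

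Let $f(v)$ be the real or imaginary part of an entry of $\Pi_\alpha(v)$. Since $\Pi_\alpha$ is Hermitian, $f$ is a fixed linear combination of its entries. Thus $g_2f=g_1$ on the curve, where $g_1$ and $g_2=\partial_z^r\chi$ are polynomials in $(v,z)$ of degree at most $N$.

By analyticity, some irreducible factor $F$ of $\chi$ vanishes on the whole curve. If $f$ is nonconstant, then for every real $b$ the polynomial $g_1-bg_2$ does not vanish identically on the curve. It is therefore coprime to $F$. By Bézout's theorem, $f(v)=b$ has at most $N^2$ solutions.

Since $|f|\le1$, it follows that $\int|f'|\le2N^2$. Summing over entries gives $\int\|\Pi_\alpha'\|\le4N^4$, and so $\int\|X\|\le4N^5$. ∎

## 4. Deterministic resolvent estimates

Put $m_L=m(1+L^{-s/2})$. At a given real energy $E$, an $L$-cube $Q$ is called

* *resonant* if $\operatorname{dist}(E,\sigma(K_Q))\le L^{-q}$;
* *good* if $E\notin\sigma(K_Q)$ and $|G_Q(x,y)|\le\exp(L^{1-s}-m_L|x-y|)$ for all $x,y\in Q$;
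* *bad* if it is not good.

In this section, $\varrho(x,y)$ denotes either $|x-y|$ or $|j_x-j_y|$.

**Lemma 6.** Let $\Lambda$ be a cube or $\mathbb Z^D$, and let $Q\subset\Lambda$ be a good $\ell$-cube. Suppose $x\in Q$ has distance greater than $\ell$ from $\Lambda\setminus Q$. Let $\psi$ be polynomially bounded, with $(K_\Lambda-E)\psi=0$ on $Q$. If $m\le m'\le m(1+\frac12\ell^{-s/2})$, then
$$|\psi(x)|\le\tfrac12\sup_{z\in\Lambda}e^{-m'\varrho(x,z)}|\psi(z)|.\tag{4}$$

*Proof.* We have
$$\psi(x)=-\sum_{y\in Q,\ z\in\Lambda\setminus Q}G_Q(x,y)K(y,z)\psi(z).$$
By (2), the coefficient of $\psi(z)$ is at most $C\exp(\ell^{1-s}-m_\ell|x-z|)$ in modulus. For large $\ell$,
$$\sum_{|z-x|>\ell}C\exp\big(\ell^{1-s}-\tfrac m2\ell^{-s/2}|x-z|\big)\le\tfrac12.$$
Since $\varrho(x,z)\le|x-z|$, this proves (4). ∎

**Maximum principle.** Suppose (4) holds at every point outside a set $Z$. If $\Lambda=\mathbb Z^D$, take $\varrho(x,z)=|x-z|$. Then
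$$|\psi(x)|\le\sup_{z\in Z}e^{-m'\varrho(x,z)}|\psi(z)|\qquad\text{for all }x\in\Lambda.\tag{5}$$
Indeed, the function $z\mapsto e^{-m'\varrho(x,z)}|\psi(z)|$ attains its maximum on $\Lambda$. By (4) and the triangle inequality, a positive maximum cannot be attained outside $Z$.

**Lemma 7.** Let $\Lambda$ be an $L$-cube with $\|G_\Lambda\|\le\exp(L^{1-4s})$. Let $\psi=G_\Lambda\mathbf e_y$ and $m\le m'\le2m$. Suppose (4) holds outside a set $Z\ni y$ on which $\varrho(\cdot,y)$ takes at most $L^s$ values. Then
$$|\psi(x)|\le\exp\big(L^{1-s}-m'\varrho(x,y)\big)\qquad(x\in\Lambda).$$

*Proof.* Put $r(x)=\varrho(x,y)$ and $R=L^{1-3s}$, and define
$$J=\bigcup_{z\in Z}[r(z)-R,\,r(z)+R],\qquad\Phi(t)=\operatorname{Leb}([0,t]\setminus J).$$
The function $\Phi$ is 1-Lipschitz, and $\Phi(t)\ge t-2RL^s$.

Let $z_0$ maximize $e^{m'\Phi(r(z))}|\psi(z)|$ over $Z$, and call the maximum $\mathcal M$. It is positive by (5). Let $I$ be the component of $J$ containing $r(z_0)$. We claim that $0\in I$.

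Suppose not. For an endpoint $a$ of $I$ and any $z\in Z$, the segment from $a$ to $r(z)$ contains a part of $J$ of length $R$. Hence
$$|a-r(z)|\ge R+|\Phi(a)-\Phi(r(z))|.$$
Since $\Phi(a)=\Phi(r(z_0))$, (5) gives
$$|\psi(x')|\le|\psi(z_0)|\,e^{-m'R+m'|a-r(x')|}\qquad(x'\in\Lambda).\tag{6}$$

Let $\chi$ be the indicator of $\{x:r(x)\in I\}$. If $\chi(x)\ne\chi(x')$, some endpoint $a$ of $I$ satisfies $|a-r(x')|\le|x-x'|$. So (2) and (6) imply
$$\|[K_\Lambda,\chi]\psi\|\le C|\Lambda|^{1/2}e^{-mR}|\psi(z_0)|.$$
As $\chi(y)=0$, we have $\chi\psi=G_\Lambda[K_\Lambda,\chi]\psi$. Therefore
$$|\psi(z_0)|\le C|\Lambda|^{1/2}\exp(L^{1-4s}-mL^{1-3s})\,|\psi(z_0)|<|\psi(z_0)|,$$
a contradiction.

Thus $0\in I$, and $\mathcal M=|\psi(z_0)|\le\|G_\Lambda\|$. Applying (5) once more,
$$|\psi(x)|\le\mathcal Me^{-m'\Phi(r(x))}\le\exp\big(L^{1-4s}+4mL^{1-2s}-m'r(x)\big).\qquad∎$$

## 5. Multiscale analysis

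Fix $\omega\in\mathrm{DC}$. From now on,
$$\ell=\ell(L)=\lfloor L^{1/A}\rfloor,\qquad L_0=\lfloor\delta^{-1/(A(q+1))}\rfloor.$$
Our choice of parameters gives
$$\ell^{4D}\le L^s,\qquad cL^{\tau+D+2}\le\ell^q\le L^{\tau+D+2}.\tag{7}$$

Call a pair $(L,j)$

* *admissible* if $L\ge L_0$ and $\lg j\le L^{1/(2A)}$;
* *large* if $\delta^{-1}(\lg i)^p<L^{q+1}$ for some $i\in S_L(j)$.

If $(L,j)$ is large, then $\ell\ge L_0$, and every $k\in S_L(j)$ satisfies
$$\lg k\le L^{1/(3A^2)}+\log(1+2L)\le\ell^{1/(2A)}.$$
Consequently,
$$(L,j)\text{ large}\ \Longrightarrow\ (L,j)\text{ and all }(\ell,k)\text{ with }k\in S_L(j)\text{ are admissible}.\tag{8}$$

### The good event

Let $(L,j)$ be admissible and $\Lambda=Q_L(j,0)$. Call a cube $S=S_\ell(k)\subset S_L(j)$

* *$E$-active* if it is the base of an $\ell$-cube in $\Lambda$ that is resonant at $E$;
* *defective* if $\Gamma_S(i,i')>L^{d+1}e^{-\mu|i-i'|}$ for some $i,i'\in S$.

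Define $\Omega_\omega$ by requiring the following for every admissible pair.

* **(E1)** For no $E\in\mathbb R$ are there $\ell$ pairwise disjoint $E$-active cubes.
* **(E2)** There are no $\ell$ pairwise disjoint defective cubes.
* **(E3)** $\sum_{i\in S_L(j)}Y(K_\Lambda,(P_i)_\Lambda)\le e^{2\ell}$.

These conditions are jointly Borel in $(\omega,v)$.

**Lemma 8.** We have $\mathbb P(\Omega_\omega)\ge1-\exp(-\delta^{-1/p})$.

*Proof.* Fix an admissible pair. If (E1) fails, there are $\ell$ cubes with disjoint bases such that some eigenvalue of the first lies within $2\ell^{-q}$ of the spectrum of each of the others. The corresponding operators are independent. Condition on the first and use Lemma 4 and (7). The failure probability is at most
$$(2L+1)^{D\ell}(2\ell+1)^D(C\ell^{2D-q})^{\ell-1}\le CL^{2D}L^{-(\ell-1)}.$$

By (H), a given cube is defective with probability at most $C\ell^{2d}L^{-d-1}$. By independence, (E2) fails with probability at most $(C\ell^{2d}/L)^\ell$.

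By Lemma 5, applied in each variable $v_i$, the sum in (E3) has expectation at most $16M|\Lambda|^6$. So (E3) fails with probability at most $16M|\Lambda|^6e^{-2\ell}$.

These three bounds total at most $e^{-\ell}$. Summing over admissible pairs,
$$\mathbb P(\Omega_\omega^c)\le\sum_{L\ge L_0}2^d\exp\big(dL^{1/(2A)}-\ell(L)\big)\le\exp\big(-\tfrac12L_0^{1/A}\big).$$
Finally, $L_0^{1/A}\ge\frac12\delta^{-3/p}$. ∎

### Counting resonances

Work on $\Omega_\omega$, with $(L,j)$ admissible and $E$ arbitrary. Taking maximal disjoint families in (E1) and (E2) shows that
$$\#\{E\text{-active or defective cubes}\}\le2\ell(4\ell+1)^d.\tag{9}$$

For each eigenvalue $\lambda$ of $K_{Q_\ell(k,0)}$, at most one $n$ with $|n|\le L$ satisfies $|\lambda+n\cdot\omega-E|\le\ell^{-q}$. This is because $\gamma(2L)^{-\tau}>2\ell^{-q}$. By (3), each base therefore carries at most $(2\ell+1)^D$ resonant cubes. Hence
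$$\text{the resonant }\ell\text{-cubes in }\Lambda\text{ cover at most }C\ell^{3D}\le\tfrac12L^s\text{ sites}.\tag{10}$$

**Proposition 9.** On $\Omega_\omega$, the following hold for all $E\in\mathbb R$ and all $\Lambda=Q_L(j,n)$.

1. If $(L,j)$ is admissible and $\Lambda$ is nonresonant, then $\Lambda$ is good.
2. If $(L,j)$ is large, the bad $\ell$-cubes in $\Lambda$ cover at most $L^s/2$ sites. Moreover, $\Lambda$ is good whenever $\operatorname{dist}(E,\sigma(K_\Lambda))\ge\exp(-L^{1-4s})$.

*Proof.* By (3), we may take $n=0$. For each $x\in\Lambda$, choose an $\ell$-cube $Q(x)\subset\Lambda$ containing $\Lambda\cap Q_\ell(x)$. Then $x$ has distance greater than $\ell$ from $\Lambda\setminus Q(x)$. We use induction on $L$.

*Case 1: $(L,j)$ is admissible but not large.* This case needs no induction hypothesis. We have $\delta(\lg i)^{-p}\le L^{-q-1}$ throughout $S_L(j)$, so
$$\|\mathsf B_\Lambda\|\le\|\mathsf B_\Lambda\|_*\le CL^{-q-1}.$$
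Assume $\Lambda$ is nonresonant and fix $y\in\Lambda$. We prove decay in the frequency and space variables separately.

For the frequency variable we use a Combes–Thomas argument. Multiplication by $\varphi(x)=2m|n_x-n_y|$ commutes with $K^0_\Lambda$. Schur's test therefore gives
$$\|e^\varphi K_\Lambda e^{-\varphi}-K_\Lambda\|\le CL^{-q-1}.$$
Since $\|G_\Lambda\|\le L^q$, we get $\|e^\varphi G_\Lambda e^{-\varphi}\|\le2L^q$. Thus
$$|G_\Lambda(x,y)|\le2L^qe^{-2m|n_x-n_y|}.\tag{11}$$

For the space variable, let $Q\subset\Lambda$ be a nonresonant $\ell$-cube whose base $S$ is not defective. Then $\operatorname{dist}(E,\sigma(K_Q^0))\ge\ell^{-q}/2$. Since $K^0_Q$ is a direct sum of operators $h_S+n\cdot\omega$,
$$\|(K_Q^0-E)^{-1}\|_*\le C\ell^qL^{d+1}\le L^q.$$
A Neumann series gives $\|G_Q\|_*\le2L^q\le\exp(\ell^{1-s})$. So $Q$ is good.

Let $Z$ consist of those $x\in\Lambda$ for which $j_x$ lies in an active or defective cube, or $|j_x-j_y|\le2\ell$. By (9), the points of $Z$ have at most $C\ell^{2d+1}\le L^s$ distinct spatial coordinates. For $x\notin Z$, the cube $Q(x)$ is good and does not contain $y$. Lemmas 6 and 7, with the spatial $\varrho$ and $m'=m_L$, give
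$$|G_\Lambda(x,y)|\le\exp(L^{1-s}-m_L|j_x-j_y|).$$
Since $|x-y|=\max(|j_x-j_y|,|n_x-n_y|)$, this and (11) show that $\Lambda$ is good.

*Case 2: $(L,j)$ is large.* By (8) and the induction hypothesis, every bad $\ell$-cube in $\Lambda$ is resonant. So (10) gives the counting assertion.

Suppose $\|G_\Lambda\|\le\exp(L^{1-4s})$ and fix $y\in\Lambda$. Let $Z$ be the union of the bad $\ell$-cubes and $\Lambda\cap Q_{2\ell}(y)$. Then $|Z|\le L^s$. Lemmas 6 and 7, with $\varrho(x,y)=|x-y|$ and $m'=m_L$, show that $\Lambda$ is good. This proves statement 2, which implies statement 1 for this pair. ∎

## 6. Dynamical localization: proof of Theorem 1(a)

Work on $\Omega_\omega$, and put $T_L=\exp(L^{1-5s})$. In Steps 1–3, the pair $(L,k)$ is large, $x_0=(k,0)$ and $\Lambda=Q_L(x_0)$.

**Step 1: slow transport.** We claim that
$$|e^{-itK_\Lambda}(x,y)|\le e^{-cL}\qquad\text{for }|x-y|\ge L/4,\quad|t|\le T_{L+1}.\tag{12}$$

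Let $f(z)=(K_\Lambda-z)^{-1}(x,y)$ and $\eta=\exp(-L^{1-4s})$. Let $\mathcal N\subset\mathbb R$ be the $\eta$-neighbourhood of $\sigma(K_\Lambda)$. By Proposition 9, $\log|f|\le-mL/5$ on $\mathbb R\setminus\mathcal N$. Since $|f(E)|\le1/\operatorname{dist}(E,\sigma(K_\Lambda))$,
$$\operatorname{Leb}(\mathcal N)+\int_{\mathcal N}\log^+|f|\le C|\Lambda|\eta^{1/2}.$$

The function $f$ is rational with only real poles. Hence, in either half-plane, $\log|f|$ is at most the Poisson integral of its boundary values. To see this, factor $f$: each $\log|z-a|$ is at most its Poisson integral, with equality for real $a$.

At height $1/T_{L+1}$, the Poisson kernel is at most $T_{L+1}$. Also $T_{L+1}|\Lambda|\eta^{1/2}\to0$. Therefore $|f(z)|\le e^{-cL}$ when $|\operatorname{Im}z|=1/T_{L+1}$.

The same bound holds when $|\operatorname{Re}z|=L^2$, by a Neumann series and $\|K_\Lambda\|_*\le CL$. Integrating $e^{-itz}f(z)$ around the rectangle bounded by these four lines proves (12).

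**Step 2: finite-volume approximation.** For a multiplication operator $u:\mathbb Z^d\to[0,1]$, define
$$a_T^u(\theta)=\frac1T\int_0^TU_\theta(t)^*uU_\theta(t)\,dt,\qquad b_{L,T}=\frac1T\int_0^Te^{itK_\Lambda}ue^{-itK_\Lambda}\mathbf e_{x_0}\,dt.$$
View $b_{L,T}$ as an $\ell^2(\mathbb Z^d)$-valued trigonometric polynomial of degree at most $L$. We claim that
$$\sup_\theta\|a^u_T(\theta)\mathbf e_k-b_{L,T}(\theta)\|\le e^{-cL}\qquad(0<T\le T_{L+1}).\tag{13}$$

For $|x-x_0|\le L/4$ and $|t|\le T_{L+1}$, Duhamel's formula, (2) and (12) give
$$\|(e^{-itK}-e^{-itK_\Lambda})\mathbf e_x\|\le|t|\sup_{|t'|\le|t|}\|1_{\Lambda^c}Ke^{-it'K_\Lambda}\mathbf e_x\|\le e^{-cL}.$$
By (12), the vector $ue^{-itK_\Lambda}\mathbf e_{x_0}$ is supported on such sites $x$, up to an error $e^{-cL}$. Applying the last estimate twice gives
$$\|(e^{itK}ue^{-itK}-e^{itK_\Lambda}ue^{-itK_\Lambda})\mathbf e_{x_0}\|\le e^{-cL}.$$
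By (1), $e^{itK}ue^{-itK}$ is multiplication by $U_\theta(t)^*uU_\theta(t)$. This proves (13) with the $L^2(d\theta)$ norm in place of the supremum.

To pass to the supremum, note that $\|\nabla_\theta U_\theta(t)\|\le C|t|$ and $\|\nabla_\theta b_{L,T}\|\le CL^{\nu+1}$. So the difference in (13) is $CT_{L+1}$-Lipschitz. If its supremum is $\beta$, integrating near a maximum point gives
$$\beta^2\min\big(1,\beta/(CT_{L+1})\big)^\nu\le Ce^{-2cL}.$$
Since $\log T_{L+1}=o(L)$, (13) follows with a smaller $c$.

**Step 3: convergence of time averages.** Since $u=\sum_iu(i)P_i$, condition (E3) gives
$$\|b_{L,T_{L+1}}-b_{L,T_L}\|_{L^2}\le e^{2\ell}/T_L.$$
For trigonometric polynomials of degree at most $L$, the supremum is at most $(2L+1)^{\nu/2}$ times the $L^2$ norm. Together with (13), this yields
$$\sup_\theta\|(a^u_{T_{L+1}}(\theta)-a^u_{T_L}(\theta))\mathbf e_k\|\le T_L^{-1/2}.\tag{14}$$

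Suppose $u$ vanishes on $S_L(k)$. Then $b_{L,T}=0$, so (13) gives $\|a^u_{T_L}(\theta)\mathbf e_k\|\le e^{-cL}$. Every pair $(L',k)$ with $L'\ge L$ is also large, so we may sum (14) over scales:
$$u|_{S_L(k)}=0\quad\Longrightarrow\quad\sup_{L'\ge L}\ \sup_\theta\|a^u_{T_{L'}}(\theta)\mathbf e_k\|\le T_L^{-1/3}.\tag{15}$$

**Step 4: conclusion.** Let $r=|j-k|\ge\delta^{-1}(\lg k)^p$ and $L=\lfloor r/3\rfloor$. Then $(L,k)$ is large. So is $(L,j)$, because
$$\delta^{-1}(\lg j)^p\le r\big(1+\log(1+r)\big)^p<L^{q+1}.$$

Let $u$ be the indicator of $S_L(j)$. The cocycle identity $U_{\theta+\omega t}(t')U_\theta(t)=U_\theta(t+t')$ implies
$$\|a_T^u(\theta+\omega t)U_\theta(t)-U_\theta(t)a_T^u(\theta)\|\le2|t|/T.$$
Since $a_T^u+a_T^{1-u}=1$, we obtain
$$|U_\theta(t)(j,k)|\le\|a_T^{1-u}(\theta+\omega t)\mathbf e_j\|+\|a_T^u(\theta)\mathbf e_k\|+2|t|/T.$$
Here $1-u$ vanishes on $S_L(j)$ and $u$ vanishes on $S_L(k)$. Take $T=T_{L'}$, let $L'\to\infty$, and apply (15) twice:
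$$|U_\theta(t)(j,k)|\le2T_L^{-1/3}\le e^{-r^\zeta}.$$
The last inequality holds because $1-5s>\zeta$. ∎

## 7. Pure point spectrum: proof of Theorem 1(b) and (c)

In this section, constants may also depend on $B$ and on the generalized eigenfunction considered. Put $\eta_L=\exp(-L^{1/3})$.

**Step 1: excluding double resonances.** We construct $\mathcal E$ so that, for $\omega\in\mathrm{DC}\setminus\mathcal E$, almost surely for all sufficiently large $L$,
$$\operatorname{dist}\big(\sigma(K_{Q_r(0)}),\sigma(K_{Q_L(x)})\big)>2\eta_L\qquad\text{for all }r\le L,\ \ L^2\le|x|\le L^4.\tag{16}$$

Write $x=(j,n)$. If $|j|>2L$, the two operators are independent. By Lemma 4, the probability that (16) fails for some such $x$ is at most $L^C\eta_L$. Borel–Cantelli handles these $x$, for every $\omega$.

If $|j|\le2L$, then $|n|\ge L^2$. Fix the potential $v$. By (3), a failure of (16) means that
$$|\lambda(\omega)-\tilde\lambda(\omega)-n\cdot\omega|\le2\eta_L,\tag{17}$$
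where $\lambda$ and $\tilde\lambda$ are eigenvalues of $K_{Q_r(0)}$ and $K_{Q_L(j,0)}$. Labelled in increasing order, these eigenvalues are $CL$-Lipschitz on DC.

Choose a coordinate $i$ with $|n_i|=|n|$. Suppose $\omega,\omega'$ both satisfy (17) and their other coordinates differ by at most $\eta_L$. Then
$$(|n|-CL)\,|\omega_i-\omega_i'|\le C|n|\eta_L,$$
so $|\omega-\omega'|\le C\eta_L$. Summing over $r$, $x$ and the eigenvalue labels, the frequencies that fail at scale $L$ are covered by $L^C\eta_L^{1-\nu}$ sets of diameter at most $C\eta_L$.

Let $\mathcal R(v)$ be the set of frequencies that fail in this way for infinitely many $L$. Define the Borel set
$$\mathcal E=\{\omega\in\mathrm{DC}:\ \mathbb P(\omega\in\mathcal R(v))>0\}.$$

Suppose $\dim_H\mathcal E>\nu-1$. Frostman's lemma then gives $\alpha>\nu-1$ and a probability measure $\kappa$ on $\mathcal E$ with $\kappa(F)\le C(\operatorname{diam}F)^\alpha$ for Borel sets $F$. Since $\sum_LL^C\eta_L^{\alpha+1-\nu}<\infty$, we have $\kappa(\mathcal R(v))=0$ for every $v$. By Fubini's theorem, this contradicts the definition of $\mathcal E$. Hence $\dim_H\mathcal E\le\nu-1$.

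If $\nu=1$, then $|n\omega|\ge\gamma L^2$ while $|\lambda|+|\tilde\lambda|\le CL$. So (17) is impossible for large $L$, and $\mathcal E$ is empty.

**Step 2: decay of generalized eigenfunctions.** Fix $v\in\Omega_\omega$ for which (16) holds at all sufficiently large scales. Let $\psi\ne0$ be a polynomially bounded solution of $K\psi=E\psi$, and let $L$ be sufficiently large.

By Proposition 9, the bad $\ell$-cubes in $Q_L(0)$ cover at most $L^s$ sites. Hence there is an integer $r\in[L/4,L/2]$ such that the shell $\big||x|-r\big|\le2\sqrt L$ contains none of these sites.

For $x$ in this shell, $Q_\ell(x)$ is good. Lemma 6 and (5), with $\Lambda=\mathbb Z^D$ and $m'=m$, give
$$|\psi(x)|\le e^{-c\sqrt L}\qquad\text{when }\big||x|-r\big|\le\sqrt L.$$
Together with (2), this gives, for $Q=Q_r(0)$,
$$\|(K_Q-E)1_Q\psi\|=\|1_QK1_{Q^c}\psi\|\le e^{-c\sqrt L}.$$
The norm $\|1_Q\psi\|$ is bounded below as $L\to\infty$. Thus $\operatorname{dist}(E,\sigma(K_Q))\le\eta_L$.

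By (16), we then have $\operatorname{dist}(E,\sigma(K_{Q_L(x)}))>\eta_L$ whenever $L^2\le|x|\le L^4$. For $L$ sufficiently large, all these pairs $(L,j_x)$ are large. So all these cubes are good, by Proposition 9.

Apply Lemma 6 with these cubes, and then (5) with $Z$ the complement of $\{L^2\le|x|\le L^4\}$. This gives
$$|\psi(x)|\le e^{-m|x|/2}\qquad\text{for }L^3\le|x|\le(L+1)^3.$$
Since $L$ was any sufficiently large integer and $m/2=\mu/8$, this is the asserted decay.

**Step 3: the spectral conclusion.** We recall the Schnol–Berezanskii argument. Let $\rho_{xy}$ be the matrix elements of the spectral measure of $K$, and put
$$\rho=\sum_x(1+|x|)^{-2D}\rho_{xx},\qquad F_{xy}=d\rho_{xy}/d\rho.$$
For $\rho$-almost every $E$, the matrix $F(E)$ is nonzero and satisfies
$$|F_{xy}|\le(1+|x|)^D(1+|y|)^D,\qquad\sum_zK(x,z)F_{zy}=EF_{xy}.$$
By Step 2, a nonzero column of $F(E)$ is an exponentially decaying eigenvector. So $\rho$ is carried by the eigenvalues of $K$. This proves (b).

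**Proof of (c).** Let $(\psi^\alpha)$ be an orthonormal eigenbasis of $K$, with eigenvalues $E_\alpha$. Each $\psi^\alpha$ is a continuous $\ell^2$-valued function of $\theta$. By (1), for all $\theta$ and $t$,
$$U_\theta(t)\psi^\alpha(\theta)=e^{-itE_\alpha}\psi^\alpha(\theta+\omega t).$$
These solutions are quasi-periodic. It therefore suffices to show that the vectors $\psi^\alpha(\theta)$ span a dense subspace for every $\theta$.

This holds for almost every phase, because each constant function $\mathbf e_k$ is an almost-everywhere limit of finite combinations of the $\psi^\alpha$. Fix one such phase $\theta_*$.

Now let $\theta$ be arbitrary, and let $\phi$ be orthogonal to every $\psi^\alpha(\theta)$. By (a), orbits of finitely supported vectors are precompact. By density and unitarity, all orbits are precompact. The linear flow on $\mathbb T^\nu$ is minimal, so we can choose times $t_i$ with
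$$\theta+\omega t_i\to\theta_*,\qquad U_\theta(t_i)\phi\to\phi_*.$$
Then $\phi_*$ is orthogonal to every $\psi^\alpha(\theta_*)$. Hence $\|\phi\|=\|\phi_*\|=0$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary 2.** Define the real functions
$$F_j(\theta)=\sum_{n\ne0}\frac{\widehat W_j(n)}{i\,n\cdot\omega}e^{in\cdot\theta},$$
so that $\omega\cdot\partial_\theta F_j=W_j$. The substitution $\psi_j(t)=e^{-iF_j(\theta+\omega t)}\phi_j(t)$ turns the equation with drive $W$ into the equation with drive
$$B_{jk}=\varepsilon\Delta_{jk}\big(e^{i(F_j-F_k)}-1\big).$$
When $W$ is unbounded, this substitution also defines the propagator and, through (1), the operator $K$.

Use the Banach algebra norm $\|f\|_\mu=\sum_n|\widehat f(n)|e^{\mu|n|}$. For neighbours $j,k$, the Diophantine condition gives $\|F_j-F_k\|_\mu\le Ca(\lg j)^{-p}$. Therefore
$$\|B_{jk}\|_\mu\le C|\varepsilon|ae^{Ca}(\lg j)^{-p}.$$
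The dependence on $\omega\in\mathrm{DC}$ is Lipschitz, since
$$|(n\cdot\omega)^{-1}-(n\cdot\omega')^{-1}|\le\nu\gamma^{-2}|n|^{2\tau+1}|\omega-\omega'|.$$

So Theorem 1 applies to $B$. The operator $e^{-iF(\theta)}$ is unitary, diagonal in $j$, and strongly continuous in $\theta$. It therefore preserves the moduli of propagator entries, the spectral type of $K$, spatial decay of eigenfunctions, and almost periodicity. ∎

**Proof of Corollary 3.** Let $R$ be the largest integer with $(\log(e+R))^p\le\delta^{-1/2}$. The truncated drive $B'=1_{S_R(0)}B1_{S_R(0)}$ satisfies (B) with $\sqrt\delta$ in place of $\delta$. By Theorem 1(a), with the stated probability, its propagator satisfies
$$\sup_{t,\theta}|U'_\theta(t)(j,0)|\le e^{-|j|^\zeta}\qquad(|j|\ge\delta^{-1/2}).$$
The bounded operator $B-B'$ annihilates vectors supported in $S_{R-1}(0)$. Duhamel's formula therefore gives
$$\|(U_\theta(t)-U'_\theta(t))\mathbf e_0\|\le|t|e^{-R^\zeta/2}.$$
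Since $R\ge\frac12\exp(\delta^{-1/(2p)})$, the right side is at most $e^{-R^\zeta/4}$ throughout the stated time range. Summing the tail bound for $U'$ completes the proof. ∎

By the substitution used for Corollary 2, Corollary 3 also covers a weak, spatially uniform electric field $W_j(\theta)=j\cdot\mathcal F(\theta)$, with $\mathcal F$ analytic and of mean zero.
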